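\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\P}{\mathcal{P}}

\begin{document}

\title[Multi-distance molecular frameworks]{The molecular theorem for multi-distance frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of degrees of freedom of a regular molecular framework in $\bR^3$ whose bonds carry further constraints, drawn from any number of homogeneous distance functions. These include residual dipolar couplings, $\ell_q$ norms, elevations, projected distances and directions. Minimal rigidity is characterised by mixed sparsity counts, and the degrees of freedom can be computed in polynomial time. With no further constraints the argument is a short new proof of the three-dimensional molecular theorem of Katoh and Tanigawa.
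\end{abstract}

\maketitle

\section{Introduction}

A bar-joint framework is a graph whose vertices are placed in space and whose edges fix the distances between their ends. In a \emph{double-distance} framework the edges have two colours, and each colour has its own way of measuring distance. Nixon and Power \cite{NP} introduced these frameworks and characterised their rigidity by mixed sparsity counts in three two-dimensional settings, building on work on direction-length frameworks \cite{SW} and non-Euclidean norms \cite{KP}. The first application they proposed is three-dimensional. A residual dipolar coupling (RDC) in a protein measures a quadratic form in the direction of a bond \cite{TB}, and so acts as a second distance.

The usual model of a molecule fixes its bond lengths and bond angles. Each atom then carries a rigid body, and each bond is a hinge. The hinges are not generic, because those of one body all pass through its atom. Tay and Whiteley \cite{TW} conjectured in 1984 that the generic body-hinge count is nevertheless correct. This \emph{molecular conjecture} underlies the combinatorial analysis of protein flexibility \cite{JRKT,JJ}, and it was proved by Katoh and Tanigawa \cite{KT}.

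We prove the corresponding theorem for multi-distance frameworks. Theorem \ref{t:main} is an exact formula for the dimension of the flex space of a molecular framework with additional constraints on its bonds. Any number of homogeneous distance functions may be used, and the formula depends on each of them only through its rotational symmetry. For a single second distance, minimal rigidity is characterised by the count $6|X|-6$ for the Euclidean constraints on a set $X$ of atoms, together with $6|X|-4$ or $6|X|-3$ for all the constraints, according as the second distance has an axis of symmetry or not.

The closest earlier results are \cite{KT} and the theorem of Lee-St.John and Sidman \cite{LS} on bodies joined by generic angular and bar-like constraints. The latter does not apply here, since our hinges are concurrent and the angular constraints are determined by the same bonds as the hinges. The recent preprints \cite{Graver,Alg} on generic rigidity in $\bR^3$ concern the Euclidean distance. Our proof uses none of these results. We do not settle the problem for arbitrary bi-coloured graphs in $\bR^3$, where Section \ref{s:closing} exhibits an obstruction of a different kind.

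The proof uses no inductive construction. We contract the rigid clusters and differentiate a hypothetical stress with respect to the placement. Differentiation of this kind is a standard tool (compare \cite{Con}), and the search for long chains of bodies of degree two follows \cite{KT}. The main point is that stretching a bond along its own direction, as in a parallel redrawing \cite{Wh}, leaves every homogeneous constraint on it unchanged. The resulting identities are enough to make the stress vanish on a chain, whatever the distance functions are.

Section \ref{s:frameworks} gives the definitions and the main theorem. Section \ref{s:clusters} reduces the theorem to the independence of a linear system, and Section \ref{s:stresses} analyses the stresses of that system. The proof is completed in Section \ref{s:proof}.

\section{Multi-distance molecular frameworks}\label{s:frameworks}

\subsection{Homogeneous distances}

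We consider separation distances $d(y,y')=\phi(y-y')$ on $\bR^3$, where $\phi$ is even, positively homogeneous of some degree, and smooth on a dense open symmetric cone. Put
\[
\tau(x)=x\times\nabla\phi(x),\qquad
A=\{\omega\in\bR^3:\omega\cdot\tau(x)=0\text{ for all }x\}.
\]
If $x$ rotates with angular velocity $\omega$, then $\phi(x)$ changes at the rate $\omega\cdot\tau(x)$. Thus $A$ is the space of infinitesimal rotations that preserve $\phi$. We always assume that local symmetries are global:
\begin{equation}\label{e:local}
\text{if }\omega\cdot\tau\text{ vanishes on a nonempty open set, then }\omega\in A.
\end{equation}
This is automatic when $\phi$ is analytic on a connected domain.

The map $\tau$ is even and homogeneous, and $\tau(x)\perp x$. If $\dim A\geq2$, then $\tau$ takes values in a fixed line, and orthogonality to $x$ forces $\tau=0$. So $A$ is $0$, a line, or $\bR^3$.

Fix a \emph{context} consisting of the Euclidean norm $\phi_0$, which we call \emph{blue}, and finitely many \emph{red} distances $\phi_c$, $c\geq1$. We write $\tau_c$ and $A_c$ for the associated objects. Thus $A_0=\bR^3$, and we require $\dim A_c\leq1$ for each red colour. By \eqref{e:local}, a red $\tau_c$ is not confined to a line on any nonempty open set.

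\medskip
1. \emph{Non-Euclidean norms.} For $\phi=\|\cdot\|_q$, with $1<q<\infty$ and $q\neq2$, the coordinates of $\tau$ are proportional to $x_2x_3(|x_3|^{q-2}-|x_2|^{q-2})$ and its cyclic permutations. These are linearly independent on every open set, so \eqref{e:local} holds and $A=0$.

\medskip
2. \emph{Quadratic forms.} Let $\phi(x)=x^TSx$, where $S$ is symmetric and not scalar. Then $A=0$ if $S$ has three distinct eigenvalues, and otherwise $A$ is the axis of $S$. On a bond of fixed length this is an RDC constraint with known alignment tensor $S$, and different alignment media give different colours. Elevation, projected distance and a second Euclidean norm are also of this form.

\medskip
3. \emph{Directions.} The direction of a bond is locally fixed by the two distances $(x_1/x_3)^2$ and $(x_2/x_3)^2$. Each has $A=0$.

\subsection{Molecular frameworks and their flexes}

Let $G=(V,E)$ be a finite simple graph, whose vertices are \emph{atoms} and whose edges are \emph{bonds}. Each atom $v$ also has its own finite set $J_v$ of \emph{pendant joints}, which may be empty. These represent, for example, hydrogen atoms. A pair $vj$ with $j\in J_v$ is a \emph{pendant bond}. The \emph{unit} of $v$ is
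\[
B_v=\{v\}\cup N_G(v)\cup J_v,
\]
and we assume that $|B_v|\geq3$. The \emph{joints} are the atoms and the pendant joints.

\begin{defn}\label{d:molecular}
A \emph{multi-distance molecular graph} $\G$ consists of these joints and the following bars.
\begin{enumerate}
\item[(i)] There is a blue bar between any two joints of a unit.
\item[(ii)] Each bond and each pendant bond carries at most two red bars, called \emph{orientation bars}. If it carries two, of colours $c$ and $c'$, then $\tau_c$ and $\tau_{c'}$ are linearly independent on a dense set. No triangle of $G$ has orientation bars on all three bonds.
\item[(iii)] There may be further bars, called \emph{ties}, between pendant joints of different units. An end of a tie lies on no other tie and on no orientation bar. A tie may have any colour $c$ such that the values of $\nabla\phi_c$ on every nonempty open set span $\bR^3$.
\end{enumerate}
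\end{defn}

Two independent orientation bars fix the direction of a bond, so a third would add nothing. If $G$ has minimum degree at least two and there are no pendant joints, then the bars in (i) form the square $G^2$.

A \emph{placement} $p$ assigns points of $\bR^3$ to the joints, with no three collinear and with every bar vector in the domain of its distance function. Let $\F(\G,p)$ be the space of infinitesimal flexes, that is, the kernel of the derivative of the map recording the separations of the bars. The framework $(\G,p)$ is \emph{regular} if this derivative has maximal rank. In particular, completely regular frameworks in the sense of \cite{NP} are regular. The framework is \emph{infinitesimally rigid} if every flex comes from a translation and a rotation in $\bigcap_cA_c$. For regular frameworks this is equivalent to continuous rigidity, by the constant rank theorem \cite{AR}.

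By (i), a flex restricts on each unit to a unique \emph{twist}
\[
t_v(y)=\omega_v\times y+b_v.
\]
We identify flexes with the families $(t_v)_{v\in V}$ that satisfy the following conditions.

For a bond $vw$ with vector $x=p_w-p_v$, the twists $t_v$ and $t_w$ agree at $p_v$ and $p_w$. Equivalently, there is a scalar $\theta$ with
\begin{equation}\label{e:hinge}
\omega_w-\omega_v=\theta x,\qquad t_w(p_w)=t_v(p_w).
\end{equation}
This imposes five conditions on the twists.

An orientation bar of colour $c$, on a bond or pendant bond at $v$ with vector $x$, requires
\begin{equation}\label{e:red}
\omega_v\cdot\tau_c(x)=0.
\end{equation}
For a bond either end may be used, by \eqref{e:hinge}.

A tie of colour $c$ between $i\in J_v$ and $j\in J_w$ requires
\begin{equation}\label{e:tie}
\nabla\phi_c(p_i-p_j)\cdot\bigl(t_v(p_i)-t_w(p_j)\bigr)=0.
\end{equation}
When $t_v=t_w$, this is \eqref{e:red} with $x=p_i-p_j$.

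\subsection{Mixed sparsity counts}

Let $\emptyset\neq X\subseteq V$ and let $W$ be a subspace of $\bR^3$. Call a bar of colour $c$ \emph{$W$-invariant} if $W\subseteq A_c$. Put
\[
m(X,W)=5\,i(X)+j(X,W)+r(X,W),
\]
where
\begin{itemize}
\item $i(X)$ counts the bonds with both ends in $X$;
\item $j(X,W)$ counts the $W$-invariant ties between units of atoms of $X$;
\item $r(X,W)$ counts the $W$-invariant orientation bars with \emph{at least one} end in $X$.
\end{itemize}
The total number of constraints is $m=m(V,0)$. Define
\[
g(X)=\max_W\bigl(3+\dim W+m(X,W)\bigr).
\]
The maximum is attained with $W$ equal to $0$ or to one of the spaces $A_c$, $c\geq0$.

\begin{thm}\label{t:main}
Let $\G$ be a multi-distance molecular graph. Its regular placements form a dense open set, and for each of them
\begin{equation}\label{e:main}
\dim\F(\G,p)=\max_{\P}\sum_{X\in\P}g(X)-m,
\end{equation}
where $\P$ ranges over the partitions of $V$. In a fixed context this number can be computed in deterministic polynomial time.
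\end{thm}

Taking singletons and $W=\bR^3$ gives the Maxwell bound $6|V|-m$. We say that $(\G,p)$ is \emph{independent} if its flex space has this dimension, and \emph{minimally rigid} if it is also infinitesimally rigid. As usual for body-hinge structures, these terms disregard redundancy among the bars within a unit.

\begin{cor}\label{c:double}
Suppose that there is one red distance, and let $k=3+\dim A_1$. A regular framework $(\G,p)$ is minimally rigid if and only if $m=6|V|-k$ and, for every nonempty $X\subseteq V$,
\[
m(X,\bR^3)\leq6|X|-6\qquad\text{and}\qquad m(X,0)\leq6|X|-k.
\]
\end{cor}

The first inequality counts the blue constraints and the second counts all of them. With no red bars and no ties, \eqref{e:main} becomes
\[
\dim\F(G^2,p)=\max_\P\bigl(6|\P|-5e(\P)\bigr),
\]
where $e(\P)$ counts the bonds between different parts. This is the molecular theorem \cite{KT} in the form given in \cite{JJ}.

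One inequality in \eqref{e:main} is a count of equations.

\begin{lem}\label{l:lower}
For every placement, $\dim\F(\G,p)$ is at least the right-hand side of \eqref{e:main}.
\end{lem}

\begin{proof}
By semicontinuity we may assume that the vectors $\tau_c(x)$ of the orientation bars on each bond are linearly independent. Choose a partition $\P$ and subspaces $W_X$ for $X\in\P$. The families of twists that are constant on each $X$, with angular velocity in $W_X$, form a space of dimension $\sum_X(3+\dim W_X)$.

Consider a bond $vw$ between parts $X$ and $Y$. Suppose it has $\rho$ orientation bars, of which $\rho_X$ are $W_X$-invariant and $\rho_Y$ are $W_Y$-invariant. Its constraints span at most $5+\rho$ dimensions. This span contains the $2\rho$ independent forms $\omega_v\cdot\tau_c(x)$ and $\omega_w\cdot\tau_c(x)$, and $\rho_X+\rho_Y$ of them vanish on our space. So the bond imposes at most $5+\rho-\rho_X-\rho_Y$ conditions.

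Every other constraint counted by some $m(X,W_X)$ also vanishes on our space. Hence there are at most $m-\sum_Xm(X,W_X)$ conditions in all.
\end{proof}

\section{Rigid clusters}\label{s:clusters}

To prove the opposite inequality on a dense set, we fix an arbitrary nonempty open set $U$ of placements and find one point of $U$ where it holds. We may shrink $U$ freely. Recall that finitely many continuous matrix functions have constant ranks on some nonempty open subset. We may therefore assume the following throughout $U$.
\begin{enumerate}
\item[(U1)] If three distinct pairs of joints do not form a triangle, then their difference vectors are linearly independent.
\item[(U2)] The vectors $\tau_c(x)$ of the red bars are nonzero and pairwise linearly independent.
\item[(U3)] The dimension of $\F(\G,p)$ is constant, as are the ranks on it of the maps $t\mapsto t_v-t_w$ and $t\mapsto\omega_v$, for all $v,w\in V$.
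\end{enumerate}
For (U2), note that the vectors of two distinct pairs vary independently, and that $\tau_c$ is not locally confined to a line. Two bars on the same pair are covered by Definition \ref{d:molecular}.

\subsection{Guided and free clusters}

Call two atoms equivalent if they have the same twist in every flex. The equivalence classes are the \emph{clusters}. By (U3) they do not depend on $p\in U$. We write $t_X$ and $\omega_X$ for the twist and angular velocity of a cluster $X$, and put
\[
W_X(p)=\{\omega_X:t\in\F(\G,p)\}.
\]
This subspace has constant dimension and varies smoothly with $p$.

The \emph{joints of $X$} are its atoms and their pendant joints. An \emph{internal bar} of $X$ is a red bar, whether an orientation bar or a tie, between two joints of $X$. It imposes the condition $\omega_X\cdot\tau_c(x)=0$.

A bond between different clusters is a \emph{hinge}. For a hinge, the scalar $\theta$ in \eqref{e:hinge} is a nonzero linear function of the flex. So there is a flex with $\theta\neq0$ on every hinge, and we call such a flex \emph{active}.

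\begin{lem}\label{l:short}
The multigraph of clusters and hinges has no cycle of length at most three.
\end{lem}

\begin{proof}
Summing the relative twists of an active flex around such a cycle would give a linear dependence among the rotations about two or three distinct bond lines. Rotations about two distinct lines are independent. Rotations about three distinct lines are dependent only if the lines are coplanar and have a common point, possibly at infinity. By (U1), three coplanar bonds form a triangle, and its sides have no common point.
\end{proof}

\begin{defn}
A cluster $X$ is \emph{guided} on $U$ if $\dim W_X\leq1$ and $W_X(p)$ is constant along every path in $U$ along which the vectors of the internal bars of $X$ are constant. Otherwise $X$ is \emph{free}.
\end{defn}

A guided cluster remains guided when $U$ is shrunk. We shrink $U$ until the set of guided clusters is maximal, so that further shrinking does not change it.

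If $W_X(p)$ always lies in a line determined by the vectors of the internal bars, then $X$ is guided. In particular, $X$ is guided if $W_X\subseteq A_c$ for a red colour $c$. By (U2), it is also guided if it has two internal bars.

\subsection{The reduced system}

The unknowns of the \emph{reduced system} are a twist $t_X$ for each cluster and a scalar $\theta$ for each hinge. For a guided cluster we require $\omega_X\in W_X(p)$, and we use a smooth unit spanning vector as a basis when $W_X\neq0$. Thus $X$ contributes $d_X$ unknowns, where
\[
d_X=6\ \text{ if $X$ is free},\qquad d_X=3+\dim W_X\leq4\ \text{ if $X$ is guided}.
\]
The constraints are:
\begin{itemize}
\item the six equations \eqref{e:hinge} for each hinge;
\item the equation \eqref{e:tie} for each tie between different clusters;
\item the equation of each internal bar of a free cluster;
\item the equation \eqref{e:red} for each orientation bar on a hinge between two free clusters.
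\end{itemize}

Every flex gives a solution. Conversely, each omitted red bar is satisfied by every solution, because its vector $\tau_c(x)$ is orthogonal to $W_X$ for a guided cluster $X$ at one of its ends. The omitted blue constraints lie within clusters. So the solution space is $\F(\G,p)$.

We shrink $U$ once more, so that every subsystem has constant rank.

\begin{lem}\label{l:reduction}
If the equations of the reduced system are linearly independent, then \eqref{e:main} holds on $U$.
\end{lem}

\begin{proof}
Let $h$ be the number of hinges and let $\ell$ be the number of other constraints in the reduced system. Independence gives
\[
\dim\F(\G,p)=\sum_Xd_X-5h-\ell.
\]

Let $X$ be a guided cluster with $\dim W_X=1$. We claim that $W_X$ is locally constant in each of two cases.

Suppose first that a hinge at $X$ carries an orientation bar, of colour $c$. Translating the joints of $X$ fixes $W_X$ and moves the vector of the hinge through an open set. So $W_X=A_c$, by \eqref{e:local}.

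Suppose next that $X$ has three internal bars. By Definition \ref{d:molecular} their pairs of ends form a forest, and one of the three, of colour $c$ say, does not share its pair with the other two. Its vector can be moved through an open set while the other two vectors are fixed. Those two determine $W_X$, by (U2), so again $W_X=A_c$. This proves the claim.

Call a guided cluster \emph{exceptional} if $\dim W_X=1$ and neither case occurs. For every other guided cluster $W_X$ is locally constant. By \eqref{e:local}, its internal bars and the orientation bars on its hinges are then $W_X$-invariant.

Put $W'_X=\bR^3$ if $X$ is free or exceptional, and $W'_X=W_X$ otherwise. Suppose there are $\epsilon$ exceptional clusters. The only constraints omitted from the reduced system and counted by no $m(X,W'_X)$ are their internal bars, of which there are at most $2\epsilon$. Therefore
\[
\sum_X(3+\dim W'_X)=\sum_Xd_X+2\epsilon,\qquad
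m-\sum_Xm(X,W'_X)\leq5h+\ell+2\epsilon.
\]
Hence $\dim\F(\G,p)\leq\sum_Xg(X)-m$, and Lemma \ref{l:lower} gives equality.
\end{proof}

\section{Stresses and threads}\label{s:stresses}

Throughout this section we suppose that the reduced system is dependent. Call a set of its constraints \emph{admissible} if, whenever it contains an orientation bar on a hinge, it also contains that hinge. The six equations of a hinge are always taken together. Fix a minimal dependent admissible set $D$. Since ranks are constant, $D$ has this property at every point of $U$.

A \emph{stress} is a linear relation among the equations of $D$. A hinge of $D$ is \emph{plain} if $D$ contains no orientation bar on it. By minimality, a nonzero stress is nonzero on every bar and on every plain hinge of $D$. The \emph{degree} of a cluster is the number of hinges of $D$ incident with it.

\subsection{Forces and moments}

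Orient a hinge of $D$ from $v\in X$ to $w\in Y$, and put $x=p_w-p_v$. We write its equations as in \eqref{e:hinge} and \eqref{e:red}. Reversing the orientation is an invertible row operation, so we may choose orientations as we please.

Let a stress have multipliers $n^+,f\in\bR^3$ on the hinge equations and $-\mu_c$ on its orientation bars. The contribution of the hinge to the relation is
\begin{equation}\label{e:L}
n^+\cdot(\omega_Y-\omega_X-\theta x)+f\cdot\bigl(t_Y(p_w)-t_X(p_w)\bigr)-\sum_c\mu_c\,\omega_X\cdot\tau_c(x).
\end{equation}
The coefficient of $\theta$ must vanish, so $n^+\perp x$. Then \eqref{e:L} equals
\[
\bigl(f\cdot t_Y(p_w)+n^+\cdot\omega_Y\bigr)-\bigl(f\cdot t_X(p_v)+n^-\cdot\omega_X\bigr),
\]
where
\begin{equation}\label{e:moments}
n^-=n^++x\times f+\sum_c\mu_c\tau_c(x),\qquad n^+\cdot x=n^-\cdot x=0.
\end{equation}
We call $f$ the \emph{force} in the hinge, and $n^-$ and $n^+$ the \emph{moments} at its tail and head.

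We use the following standard fact.

\begin{lem}\label{l:variation}
Let $R(s)$ be a smooth family of matrices of constant rank. If $\lambda^TR(0)=0$ and $R(0)u=0$, then $\lambda^TR'(0)u=0$.
\end{lem}

\begin{proof}
Extend $u$ to a smooth family $u(s)\in\ker R(s)$. Differentiate $R(s)u(s)=0$ at $0$ and multiply by $\lambda^T$.
\end{proof}

\begin{lem}\label{l:basic}
\begin{enumerate}
\item[(a)] $D$ contains no tie between different clusters.
\item[(b)] Both ends of any internal bar in $D$ are ends of hinges of $D$.
\item[(c)] No cluster has degree one.
\end{enumerate}
\end{lem}

\begin{proof}
At every point of $U$, the equation of a bar in $D$ is a linear combination of the other equations of $D$. So if a joint occurs only in that equation, then a flex at $p$ continues to satisfy the equation when the joint is moved slightly.

(a) This applies to both ends of a tie between clusters $X$ and $Y$. So every flex satisfies
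\[
\nabla\phi_c(y-y')\cdot\bigl(t_X(y)-t_Y(y')\bigr)=0
\]
for an open set of pairs $(y,y')$. Translating $y$ and $y'$ together gives $\nabla\phi_c(x)\times(\omega_X-\omega_Y)=0$ for an open set of $x$. These gradients span $\bR^3$, so $\omega_X=\omega_Y$. We are left with
\[
\nabla\phi_c(x)\cdot(\omega_X\times x+b_X-b_Y)=0.
\]
Rescaling $x$ gives $\nabla\phi_c(x)\cdot(b_X-b_Y)=0$, and so $b_X=b_Y$. Thus $t_X=t_Y$ in every flex, a contradiction.

(b) Otherwise the same observation and \eqref{e:local} give $W_X\subseteq A_c$, where $X$ is the cluster of the bar and $c$ is its colour. But $X$ is free.

(c) Suppose that $Y$ has degree one, and orient its hinge $e$ from $X$ to $Y$. By (a) and (b), the twist $t_Y$ occurs only in the hinge equations of $e$. The coefficient of $b_Y$ gives $f=0$.

Suppose that $e$ is plain. Translating the joints of $Y$ does not change the space $W_Z$ of any guided cluster $Z$, and it varies the vector $x$ of $e$ arbitrarily. Apply Lemma \ref{l:variation} with an active flex. By \eqref{e:L} we obtain $\theta n^+=0$. So every stress vanishes on $e$, a contradiction.

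Suppose that $e$ is not plain. Then $X$ and $Y$ are free, and the coefficient of $\omega_Y$ gives $n^+=0$. Let $D'$ be $D$ without $e$ and its orientation bars. Let $T$ be the space of vectors $\xi$ such that $\xi\cdot\omega_X$ is a combination of the equations of $D'$. Then $T\perp W_X$, and $T$ does not change when the head of $e$ is moved. Since $D'$ is independent, for every nearby $x$ the space $T$ contains a nonzero vector $\sum_c\mu_c\tau_c(x)$.

If $D$ has one orientation bar on $e$, then \eqref{e:local} gives $W_X\subseteq A_c$. If it has two, then their vectors $\tau_c(x)$ span $x^\perp$. Choosing $x$ with $T\not\subseteq x^\perp$ then gives $W_X=0$ at one point of $U$, and hence everywhere. In both cases $X$ is guided, a contradiction.
\end{proof}

\subsection{Varying a thread}

A \emph{thread} is a sequence
\[
X_0,\ e_0,\ X_1,\ e_1,\ \dots,\ X_k,\ e_k,\ X_{k+1}\qquad(k\geq0)
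\]
of clusters and distinct hinges of $D$, with $e_l$ oriented from $X_l$ to $X_{l+1}$, in which the \emph{inner} clusters $X_1,\dots,X_k$ are free and have degree two. The clusters are distinct, except that $X_0=X_{k+1}$ is allowed. By Lemma \ref{l:short}, clusters at most three steps apart on a thread are distinct. Each use of (U1) below relies on this.

Write $x_l$, $\theta_l$ and $n_l^\pm$ for the data of $e_l$, and $\omega_l$ for $\omega_{X_l}$. For an inner cluster $X_l$, let $y_l$ be the vector from the head of $e_{l-1}$ to the tail of $e_l$. We call $X_l$ \emph{split} if $y_l\neq0$. By Lemma \ref{l:basic}(b), an internal bar of $X_l$ in $D$ must have vector $\pm y_l$.

The translational unknowns of the inner clusters show that all hinges of the thread carry the same force $f$. If $X_l$ has no internal bar in $D$, then its angular unknowns give
\begin{equation}\label{e:transport}
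n_{l-1}^+=n_l^-+y_l\times f.
\end{equation}

The next lemma is the key step.

\begin{lem}\label{l:z}
Given a thread with $k\geq1$, a stress and a flex, there are vectors $z_0,\dots,z_{k+1}$ with the following properties.
\begin{enumerate}
\item[(a)] For $0\leq l\leq k$, we have $z_{l+1}-z_l=\theta_l\,f\times x_l$, and both $z_l$ and $z_{l+1}$ are orthogonal to $x_l$.
\item[(b)] If $e_l$ is plain, then $z_l=-\theta_ln_l^+$ and $z_{l+1}=-\theta_ln_l^-$.
\item[(c)] If $X_l$ is a split inner cluster, then $z_l=0$.
\end{enumerate}
Moreover, no inner cluster has an internal bar in $D$.
\end{lem}

\begin{proof}
Hold the stress and the flex fixed. For each hinge $e_l$ define the function
\[
\alpha_l(x)=\sum_c\mu_c\,\omega_l\cdot\tau_c(x),
\]
where the sum is over its orientation bars in $D$. If a split cluster $X_l$ has an internal bar in $D$, with colour $c$ and multiplier $-\mu$, put $\beta_l(y)=\mu\,\omega_l\cdot\tau_c(y)$. Otherwise put $\beta_l=0$. Each summand of these functions is homogeneous, and it vanishes at $x_l$ or $y_l$ because we have a flex. Euler's identity therefore gives
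\begin{equation}\label{e:euler}
x_l\cdot\nabla\alpha_l(x_l)=0,\qquad y_l\cdot\nabla\beta_l(y_l)=0.
\end{equation}

Move the ends of the hinges that lie in inner clusters, and fix all other joints. This changes only those equations of $D$ that belong to the hinges and inner clusters of the thread. If $e_l$ runs from $v$ to $w$, then the derivative of \eqref{e:L} is
\[
(f\times\omega_{l+1})\cdot\dot p_w-(f\times\omega_l)\cdot\dot p_v
-\bigl(f\times\omega_l+\theta_ln_l^++\nabla\alpha_l(x_l)\bigr)\cdot\dot x_l.
\]
Sum this over the thread and include the internal bars. Lemma \ref{l:variation} gives
\[
\sum_{l=0}^k\bigl(f\times\omega_l+\theta_ln_l^++\nabla\alpha_l(x_l)\bigr)\cdot\dot x_l
+\sum_{X_l\text{ split}}\bigl(f\times\omega_l+\nabla\beta_l(y_l)\bigr)\cdot\dot y_l=0.
\]
The only restriction on the vectors $\dot x_l$ and $\dot y_l$ is that their sum is zero. So all the bracketed vectors are equal to one vector $\kappa$. Putting $z_l=f\times\omega_l-\kappa$, we obtain
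\begin{equation}\label{e:z}
z_l=-\theta_ln_l^+-\nabla\alpha_l(x_l)\quad(0\leq l\leq k),\qquad
z_l=-\nabla\beta_l(y_l)\quad(X_l\text{ split}).
\end{equation}

The first assertion of (a) follows from \eqref{e:hinge}. The second follows from the first, together with \eqref{e:moments}, \eqref{e:euler} and \eqref{e:z}. If $e_l$ is plain, then $\alpha_l=0$, so $z_l=-\theta_ln_l^+$ and
\[
z_{l+1}=-\theta_l(n_l^++x_l\times f)=-\theta_ln_l^-.
\]
This proves (b). If $X_l$ is split, then $z_l$ is orthogonal to $x_{l-1}$, $y_l$ and $x_l$. These vectors are independent by (U1), which proves (c).

Finally, suppose that $X_l$ has an internal bar in $D$, of colour $c$, and take a nonzero stress. Then $X_l$ is split and $\mu\neq0$. By (c) and \eqref{e:z}, for every flex the vector $\omega_l$ is orthogonal to the image of the derivative $d\tau_c(y_l)$. It is also orthogonal to $\xi=\tau_c(y_l)$.

Differentiating the identity $y\cdot\tau_c(y)=0$ in the direction $\xi$ gives
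\[
y_l\cdot d\tau_c(y_l)\xi=-\|\xi\|_2^2\neq0.
\]
Since $y_l\cdot\xi=0$, the vectors $\xi$ and $d\tau_c(y_l)\xi$ are independent. So throughout $U$ the space $W_{X_l}$ lies in a line determined by $y_l$. Then $X_l$ is guided, a contradiction.
\end{proof}

In particular, \eqref{e:transport} holds at every inner cluster.

\subsection{Threads are short}

\begin{lem}\label{l:thread}
If a thread has $k$ inner clusters and its hinges carry $\rho$ orientation bars of $D$, then $k\leq\rho+1$.
\end{lem}

\begin{proof}
Suppose that $k\geq\rho+2$. Then at least three of the $k+1$ hinges are plain. Choose a plain hinge $e_l$ with a plain hinge somewhere on each side of it. Both $X_l$ and $X_{l+1}$ are inner. Reversing the thread if necessary, we may assume that either $X_{l+1}$ is split or neither of them is split. Apply Lemma \ref{l:z} to a nonzero stress and an active flex.

We first show that
\begin{equation}\label{e:zero}
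z_{l+1}=0\qquad\text{and}\qquad n_l^-=0.
\end{equation}
These statements are equivalent, by Lemma \ref{l:z}(b). If $X_{l+1}$ is split, they follow from part (c). Otherwise $n_l^-=n_{l-1}^+$ by \eqref{e:transport}, so $n_l^-$ is orthogonal to $x_{l-1}$ and $x_l$. It is a multiple of $z_{l+1}$, so it is also orthogonal to $x_{l+1}$. Now (U1) gives \eqref{e:zero}.

It follows that $z_l=-\theta_lf\times x_l$. This vector is orthogonal to $x_{l-1}$, so
\begin{equation}\label{e:plane}
f\in\operatorname{span}\{x_{l-1},x_l\}.
\end{equation}

Let $u$ be the tail of $e_l$, and let $e_{l+1}$ run from $v$ to $w$. From \eqref{e:moments}, \eqref{e:transport} and \eqref{e:zero} we get
\begin{equation}\label{e:next}
n_{l+1}^-=-(p_v-p_u)\times f.
\end{equation}

Suppose that $e_{l+1}$ is plain. Then $z_{l+1}=0$ gives
\[
0=n_{l+1}^+=-(p_w-p_u)\times f.
\]
So $f$ is a multiple of $p_w-p_u$.

Suppose instead that $e_{l+1}$ is not plain. By the choice of $e_l$, the thread has a further hinge $e_{l+2}$. The vector $z_{l+2}=\theta_{l+1}f\times x_{l+1}$ is orthogonal to $x_{l+2}$, and the vector \eqref{e:next} is orthogonal to $x_{l+1}$. Hence
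\[
f\in\operatorname{span}\{x_{l+1},x_{l+2}\}\cap\operatorname{span}\{p_v-p_u,x_{l+1}\}.
\]
By (U1), $f$ is a multiple of $x_{l+1}$.

By (U1) again, neither $p_w-p_u$ nor $x_{l+1}$ lies in the plane \eqref{e:plane}. So $f=0$ in both cases. Together with \eqref{e:zero}, this shows that the stress vanishes on the plain hinge $e_l$, a contradiction.
\end{proof}

\begin{lem}\label{l:s}
Let $s$ be the dimension of the space of stresses. If $D$ contains a red bar, then $s=1$. Otherwise $s\leq5$, and $s\leq3$ if some free cluster has degree two.
\end{lem}

\begin{proof}
A stress is determined by its multiplier on any bar of $D$. It is also determined by the pair $(f,n^-)$ on any plain hinge, and $n^-\perp x$. This gives the first two assertions.

For the last, consider the thread $X_0,e_0,X_1,e_1,X_2$ through the given cluster, and fix an active flex. Both hinges are plain. We have $n_0^-\perp x_0$, and Lemma \ref{l:z}(a),(b) gives $n_0^-\perp x_1$. Thus $n_0^-$ lies in a fixed line. Also
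\[
n_1^-=n_0^--(x_0+y_1)\times f
\]
is orthogonal to $x_1$. So $f$ lies in the plane spanned by $x_0+y_1$ and $x_1$, and $s\leq3$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We show that the reduced system is independent. Suppose not, and choose $D$ as in Section \ref{s:stresses}. Let $H$ be the multigraph of the hinges of $D$ and the clusters they meet. By Lemma \ref{l:basic}, $H$ is nonempty, has minimum degree at least two, and contains every cluster occurring in $D$. By minimality it is connected.

Suppose that $D$ has $h$ hinges and $\rho$ red bars. It then has $6h+\rho$ equations in $h+\sum_{X\in H}d_X$ unknowns. Its solutions include three translations and an active flex, so they span at least four dimensions. Hence the number
\[
\delta=\sum_{X\in H}d_X-5h-\rho=\sum_{X\in H}(d_X-2\deg X)-h-\rho
\]
satisfies
\begin{equation}\label{e:delta}
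\delta\geq4-s.
\end{equation}
A free cluster of degree two has $d_X-2\deg X=2$. Every other cluster of $H$ has $d_X-2\deg X\leq0$.

Suppose first that all clusters of $H$ are free of degree two. Then $H$ is a cycle, and $h\geq4$ by Lemma \ref{l:short}. We may regard it as a thread with $h-1$ inner clusters, so Lemma \ref{l:thread} gives $\delta=h-\rho\leq2$. In particular $\rho>0$, so $s=1$. This contradicts \eqref{e:delta}.

Otherwise the hinges are partitioned into threads whose end clusters are not free of degree two. Consider one of them, with $k$ inner clusters and $\rho'$ orientation bars. Its hinges, bars and inner clusters contribute
\[
2k-(k+1)-\rho'=k-1-\rho'\leq0
\]
to $\delta$, by Lemma \ref{l:thread}. All remaining contributions are nonpositive, so $\delta\leq0$ and $s\geq4$. By Lemma \ref{l:s}, there is no red bar in $D$ and no free cluster of degree two. But then $\delta\leq-h\leq-4$, so $s\geq8$, contradicting the same lemma.

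Thus the reduced system is independent, and Lemma \ref{l:reduction} gives \eqref{e:main} on a nonempty open subset of the set $U$ with which we began. Since that set was arbitrary, \eqref{e:main} holds on a dense set. By Lemma \ref{l:lower}, the placements where it holds are exactly the regular ones, and these form an open set.

It remains to prove the algorithmic statement. For intersecting sets $X,Y\subseteq V$ and subspaces $W,W'$ we have
\[
m(X,W)+m(Y,W')\leq m(X\cup Y,W\cap W')+m(X\cap Y,W+W').
\]
Indeed, each constraint is counted on the right at least as often as on the left, except possibly an orientation bar on a bond from $X\setminus Y$ to $Y\setminus X$. Such a bond loses at most $2$ through its orientation bars, and it gains $5$ through $i(X\cup Y)$. Since dimension is modular,
\[
g(X)+g(Y)\leq g(X\cup Y)+g(X\cap Y)\qquad\text{whenever }X\cap Y\neq\emptyset.
\]
The function $g$ can be evaluated in polynomial time. The maximum over partitions of an intersecting supermodular function, its Dilworth truncation, can be computed in polynomial time by submodular minimisation \cite{FT}.
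\end{proof}

\begin{proof}[Proof of Corollary \ref{c:double}]
We have $g(\{v\})\geq6$ for every atom. Considering partitions into one set $X$ and singletons, we see from \eqref{e:main} that $(\G,p)$ is independent if and only if $g(X)\leq6|X|$ for all $X$. With one red colour, the maximum defining $g(X)$ is attained at $W=\bR^3$ or $W=A_1$, and $m(X,A_1)=m(X,0)$. This gives the two inequalities. An independent framework is infinitesimally rigid exactly when $6|V|-m=k$.
\end{proof}

\section{Closing remarks}\label{s:closing}

\emph{1. Orientation bars on other pairs.} It matters that orientation bars lie on bonds. Let $G$ be a cycle on the atoms $1,\dots,8$, and put elevation bars on the pairs $24$, $46$, $68$ and $82$. Each pair lies in the unit of an odd atom. If these bars are counted like bars on pendant bonds of those atoms, then the conditions of Corollary \ref{c:double} hold with $k=4$. But the four signed height differences sum to zero, so the bars are dependent and the framework is flexible.

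\medskip
\emph{2. Arbitrary bi-coloured graphs.} Outside the molecular class, a second distance produces dependencies that no monochrome subgraph explains. Let the red distance be given by a positive definite matrix $S$ with distinct eigenvalues. In $K_{5,6}$, colour blue the edges at three vertices $w_1,w_2,w_3$ of the larger side, and colour red the edges at $w_4,w_5,w_6$. This graph is $(3,3)$-tight and $5$-connected, and both monochrome graphs are independent.

Let $(\gamma_i)$ be an affine dependence of the five points on the smaller side. The five scalar equations
\[
\sum_{j\leq3}a_j=0,\qquad \sum_{j\geq4}a_j=0,\qquad
\sum_{j\leq3}a_jp(w_j)+\sum_{j\geq4}a_jSp(w_j)=0
\]
have a nonzero solution. The coefficients $\gamma_ia_j$ then form a stress, of the kind found by Bolker and Roth \cite{BR} for Euclidean bipartite frameworks. So the regular frameworks of this graph are flexible. A characterisation for all bi-coloured graphs in $\bR^3$ must account for such examples, and remains open.

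\medskip
\emph{3. Unknown tensors and global rigidity.} We have treated the alignment tensors as known, whereas in practice they are fitted together with the structure. It would be useful to have a version of Theorem \ref{t:main} in which they vary. The theorem also concerns only local uniqueness. Deciding when the constraints determine a conformation globally, up to the symmetries of the context, is the molecular case of a question raised in \cite{NP}.

\end{document}
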